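\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\prob}[1]{\textsc{#1}}
\newcommand{\MCSP}[1]{\textnormal{\textsc{Max CSP}}$(#1)$}
\newcommand{\cc}[1]{\textnormal{\textbf{#1}}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\mc}{\operatorname{mc}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\fr}[2]{\langle #1,#2\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{Hard gaps at location 1 from a single gadget}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jonsson, Krokhin and Kuivinen proved that the algebraic condition which makes a constraint satisfaction problem \cc{NP}-hard also gives its maximisation version a hard gap at location 1, even when each variable occurs a bounded number of times. We prove this theorem by one explicit clause-by-clause reduction from the bounded occurrence form of the PCP theorem. The reduction needs no expander graph, no Galois correspondence and no intermediate constraint language. Its only lemma rests on the fact that two permutations cannot differ at exactly one point. The same lemma gives a short combinatorial proof of their second theorem: \prob{Max CSP} with a single relation is either trivial or hard to approximate.
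\end{abstract}

\section{Introduction}

For many optimisation problems, finding a nearly optimal solution is as hard as finding an optimal one. The PCP theorem~\cite{almss,as} gives a strong form of this for \prob{Max 3Sat}: satisfiable formulas are \cc{NP}-hard to tell apart from formulas in which a constant fraction of the clauses must fail. This paper concerns the transfer of that gap to other types of constraints.

We first fix the problem. A \emph{constraint language} $\Gamma$ is a finite set of relations on a finite domain $D$.

\begin{definition}[\MCSP{\Gamma}]
An instance $\I=(V,C)$ consists of a set $V$ of variables and a multiset $C$ of constraints $R(v_1,\dots,v_k)$, where $R\in\Gamma$ is $k$-ary and $v_1,\dots,v_k\in V$. An assignment $h:V\to D$ \emph{satisfies} this constraint if $(h(v_1),\dots,h(v_k))\in R$. In \MCSP{\Gamma} one seeks an assignment satisfying the largest possible number, $\opt(\I)$, of constraints. In \prob{CSP}$(\Gamma)$ one asks whether $\opt(\I)=|C|$.
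\end{definition}

A hardness statement about \MCSP{\Gamma}-$B$ means that hardness holds for instances in which no variable occurs more than $k$ times, for some $k$ depending only on $\Gamma$. Occurrences are counted with multiplicity.

Bulatov, Jeavons and Krokhin~\cite{bjk} found an algebraic condition under which \prob{CSP}$(\Gamma)$ is \cc{NP}-hard. Bulatov~\cite{bulatov} and Zhuk~\cite{zhuk} later showed that all other core languages are tractable. The main theorem of Jonsson, Krokhin and Kuivinen~\cite{jkk} says that the same condition yields a gap. The terminology is explained in Sections~\ref{sec:prel} and~\ref{sec:alg}.

\medskip
\noindent\textbf{Result A (Hard gap at location 1):} If $\Gamma$ is a core and the algebra of its idempotent polymorphisms has a non-trivial factor whose term operations are all projections, then \MCSP{\Gamma}-$B$ has a hard gap at location 1.
\medskip

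The obstacle is that the condition speaks of idempotent polymorphisms, and so of constants, which $\Gamma$ need not contain. The usual remedy is to add one copy of $D$ to the instance, but its variables then occur unboundedly often. The proof in~\cite{jkk} obtains Boolean relations from the Galois correspondence between relations and operations, lifts them to relations of arity $|D|+3$, and implements equality on the orbits of the automorphism group. It then spreads the copy of $D$ over an expander and repairs assignments by a plurality argument.

Later work has streamlined the algebraic reductions~\cite{bop,bbko} and adapted them to gap problems~\cite{dk}. A recent bounded degree adaptation, due to Fei~\cite{fei}, again uses an expander gadget. The closest earlier argument that we know is Thornton's~\cite[Theorem~3.8]{thornton}, written for Borel CSPs and not for gaps. He keeps degrees bounded by giving each variable its own copy of $D$, and he also works with equality on orbits. This is one step in a chain of reductions through equality-free definitions and interpretations.

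We use Thornton's private copies of $D$, but no chain of reductions. Each clause is replaced by copies of the \emph{indicator instance} of Jeavons, Cohen and Gyssens~\cite{jcg}, with one coordinate per satisfying assignment, as in the long code reductions of~\cite{bbko}. The simplification is to let each diagonal point of the indicator instance be supplied by any of the three variables of the clause, \emph{in all possible ways}. One gadget then both enforces the clause and makes the three copies of $D$ agree, so there is nothing to implement and nothing to repair. The observation about permutations behind this also underlies the orbit equalities in~\cite{jkk,thornton}.

The second theorem of~\cite{jkk} strengthens an \cc{NP}-hardness result of Jonsson and Krokhin~\cite{jk}. A relation is \emph{valid} if it contains a tuple $(d,\dots,d)$.

\medskip
\noindent\textbf{Result B (Single relation \prob{Max CSP}):} If $R$ is non-empty and not valid, then \MCSP{\{R\}}-$B$ is hard to approximate. For every other $R$ the problem is trivial.
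\medskip

The proof in the December 2007 version of~\cite{jkk} combines Result~A with results of MacGillivray~\cite{macg}, Bulatov~\cite{hcol}, and Mar\'oti and McKenzie~\cite{mm}. We need none of these, and reduce directly from \prob{Max Cut}. Reductions from \prob{Max Cut} also account for all the \cc{NP}-hard cases in the much more general dichotomy of Thapper and \v{Z}ivn\'y~\cite{tz}. For a single relation, a greedy choice of neighbourhoods is enough to find the gadget.

Section~\ref{sec:prel} states the two hardness results that we start from and proves the lemma. Results~A and~B are proved in Sections~\ref{sec:A} and~\ref{sec:B}, independently of each other. Section~\ref{sec:concl} has some closing remarks.

\section{Preliminaries}\label{sec:prel}

A maximisation problem is \emph{hard to approximate} if, for some $c>1$, a polynomial-time algorithm that always achieves $\opt(\I)/c$ would imply $\cc{P}=\cc{NP}$.

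\begin{definition}[Hard gap~\cite{petrank}]
\MCSP{\Gamma} has a \emph{hard gap at location $\alpha$} if, for some $\epsilon<\alpha$, it is \cc{NP}-hard to distinguish instances with $\opt(\I)\ge\alpha|C|$ from instances with $\opt(\I)\le\epsilon|C|$.
\end{definition}

A problem with a hard gap at any location is hard to approximate. Our proofs quote only the next two theorems, the first for Result~A and the second for Result~B. Each is essentially a special case of the result it serves, and~\cite{jkk} also takes the hardness of these two problems as given. Let $\mc(G)$ denote the size of a maximum cut of $G$.

\begin{theorem}[PCP theorem, in the form of Feige~\cite{feige}]\label{th:pcp}
Consider CNF formulas in which each clause has exactly three distinct variables and each variable lies in five clauses. For some $\delta>0$, it is \cc{NP}-hard to distinguish satisfiable formulas from those in which every assignment falsifies at least a $\delta$-fraction of the clauses.
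\end{theorem}

\begin{theorem}[Berman and Karpinski~\cite{bk}]\label{th:cut}
For some $0<\beta<\alpha\le1$, it is \cc{NP}-hard to distinguish $\mc(G)\ge\alpha|E|$ from $\mc(G)\le\beta|E|$, where $G=(W,E)$ is a loopless multigraph of maximum degree three.
\end{theorem}

\subsection{Reduction Techniques}

\begin{definition}[Indicator instance, polymorphism]
The \emph{indicator instance} $P_n$ of $\Gamma$ has variable set $D^n$. It contains the constraint $R(t_1,\dots,t_k)$ whenever $R\in\Gamma$ and $(t_1[i],\dots,t_k[i])\in R$ for all $1\le i\le n$. A map $f:D^n\to D$ is a \emph{polymorphism} of $\Gamma$ if it satisfies all constraints of $P_n$.
\end{definition}

Thus $P_n$ has $\sum_{R\in\Gamma}|R|^n$ constraints. The projections $t\mapsto t[i]$ are polymorphisms, and polymorphisms are closed under composition. Unary polymorphisms are called \emph{endomorphisms}. In particular, the \emph{diagonal} $d\mapsto f(d,\dots,d)$ of a polymorphism $f$ is an endomorphism.

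A \emph{retraction} is an endomorphism that fixes its image pointwise, and $\Gamma$ is a \emph{core} if it has no retraction other than the identity. Since $D$ is finite, every endomorphism has a power that is a retraction. In a core this power is the identity, so every endomorphism is an \emph{automorphism}: a permutation whose inverse is also an endomorphism.

\begin{lemma}\label{lem:mix}
Let $\Gamma$ be a core and let $(\sigma_x)_{x\in X}$ be a non-empty family of maps $D\to D$. Suppose that $d\mapsto\sigma_{w(d)}(d)$ is an endomorphism for every $w:D\to X$. Then all the $\sigma_x$ are one and the same automorphism.
\end{lemma}

\begin{proof}
Constant maps $w$ show that each $\sigma_x$ is an automorphism. Given $x,y\in X$ and $e\in D$, let $w$ send $e$ to $y$ and everything else to $x$. The resulting endomorphism is a permutation that agrees with the permutation $\sigma_x$ outside $e$. It therefore agrees with $\sigma_x$ at $e$ too, which means that $\sigma_y(e)=\sigma_x(e)$.
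\end{proof}

In both of our reductions, each variable or vertex $x$ of the input gives rise to a variable $x$ and to variables $\fr{x}{d}$, $d\in D$. For an assignment $h$ to these variables we write
\[
\sigma_x(d)=h(\fr{x}{d}).
\]

\section{Result A: A Hard Gap at Location 1}\label{sec:A}

\subsection{The Algebraic Condition}\label{sec:alg}

An operation is \emph{idempotent} if its diagonal is the identity. Let $\mathcal{A}^c_\Gamma$ be the algebra on $D$ whose operations are the idempotent polymorphisms of $\Gamma$. A \emph{factor} of an algebra is a homomorphic image of a subalgebra. It is \emph{non-trivial} if it has at least two elements.

\begin{theorem}\label{th:A}
Let $\Gamma$ be a core constraint language such that $\mathcal{A}^c_\Gamma$ has a non-trivial factor whose term operations are all projections. Then \MCSP{\Gamma}-$B$ has a hard gap at location 1.
\end{theorem}

Let $S\subseteq D$ be the subalgebra, and $\phi$ the homomorphism from $S$ onto the factor. Written out, the hypothesis says that every idempotent polymorphism $g:D^n\to D$ has a coordinate $i$ with
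\begin{equation}\label{eq:proj}
g(t)\in S\quad\text{and}\quad\phi(g(t))=\phi(t[i])\qquad\text{for all }t\in S^n.
\end{equation}
Choose two elements of $S$ with different images under $\phi$ and name them $0$ and $1$. Truth values are now elements of $D$.

\subsection{Proof of Result A}

\begin{proof}[Proof of Theorem~\ref{th:A}]
Let $\Phi$ be a formula as in Theorem~\ref{th:pcp}, with $m$ clauses.

\medskip\noindent\textbf{The reduction.}
Consider a clause, with variable set $X$. Write its seven satisfying assignments as the rows of a $7\times3$ matrix, and let $t_x\in\{0,1\}^7$ be the column of $x\in X$. The three columns are distinct and non-constant, since only one of the eight possible rows is missing. For every map $w:D\to X$, take a copy of $P_7$ in which the variable $t\in D^7$ is replaced by
\[
\begin{cases}
x & \text{if } t=t_x \text{ with } x\in X,\\
\fr{w(d)}{d} & \text{if } t=(d,\dots,d),\\
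\text{a fresh variable} & \text{otherwise.}
\end{cases}
\]
These copies form the \emph{block} of the clause. The instance $\I$ is the union of the $m$ blocks.

Each block has $M=3^{|D|}\sum_{R\in\Gamma}|R|^7$ constraints. (A core on two or more elements has a non-empty relation, so $M>0$.) Each variable of $\I$ lies in at most five blocks, so it occurs at most $5rM$ times, where $r$ is the largest arity in $\Gamma$.

\medskip\noindent\textbf{Completeness.}
Let $s$ satisfy $\Phi$. Put $h(x)=s(x)$ and $h(\fr{x}{d})=d$. On the variables of a given clause, $s$ is some row $i$ of the matrix. In the block of that clause, give each fresh variable standing for $t$ the value $t[i]$. Every copy of $P_7$ in the block now carries the $i$th projection and is satisfied. Hence $\opt(\I)=Mm$.

\medskip\noindent\textbf{Soundness.}
Let $h$ be any assignment to $\I$. Define a truth assignment $s$ by
\[
s(x)=1\iff h(x)=\sigma_x(e)\text{ for some }e\in S\text{ with }\phi(e)=\phi(1).
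\]
We claim that if $h$ satisfies the whole block of a clause, then $s$ satisfies the clause.

On the copy of $P_7$ indexed by $w$, the assignment $h$ defines a polymorphism $f_w$ with diagonal $d\mapsto\sigma_{w(d)}(d)$. By Lemma~\ref{lem:mix}, the maps $\sigma_x$, $x\in X$, all equal one automorphism $\sigma$. Fix any $w$. Then $g=\sigma^{-1}\circ f_w$ is an idempotent polymorphism, so it has a coordinate $i$ as in~\eqref{eq:proj}. For each $x\in X$ we get
\[
h(x)=f_w(t_x)=\sigma(g(t_x)),\qquad g(t_x)\in S,\qquad \phi(g(t_x))=\phi(t_x[i]).
\]
As $\sigma$ is injective and $\phi(0)\ne\phi(1)$, this gives $s(x)=t_x[i]$. So $s$ agrees on $X$ with row $i$, which satisfies the clause.

Consequently, if every truth assignment falsifies at least $\delta m$ clauses, then every $h$ violates a constraint in at least $\delta m$ blocks, and $\opt(\I)\le(1-\delta/M)\,Mm$.
\end{proof}

\section{Result B: A Single Relation}\label{sec:B}

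This section proves the following.

\begin{theorem}\label{th:B}
Let $R$ be a non-empty relation. If $R$ is valid, then \MCSP{\{R\}} can be solved in linear time. If not, \MCSP{\{R\}}-$B$ is hard to approximate.
\end{theorem}

There are three steps.
\begin{enumerate}
\item Lemma~\ref{lem:bip} finds a bipartite piece, described by neighbourhoods, in every non-empty loopless digraph.
\item Lemma~\ref{lem:digraph} uses this piece to encode \prob{Max Cut}.
\item Section~\ref{sec:main} passes from arbitrary relations to core digraphs.
\end{enumerate}

\subsection{Binary Relations}

Let $H\subseteq D^2$ be non-empty and not valid. We view $H$ as a loopless digraph and write $u\to v$ for $(u,v)\in H$. Let $\mu(u,v)\in\{0,1,2\}$ count how many of $u\to v$ and $v\to u$ hold. A set is \emph{independent} if it spans no arc.

Restriction to neighbourhoods goes back to Hell and Ne\v{s}et\v{r}il~\cite{hn}. The union of an out-neighbourhood and an in-neighbourhood is used in~\cite{jkk}, with orbits in place of vertices.

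\begin{lemma}\label{lem:bip}
There are a set $Q\subseteq D$ and an arc $a\to b$ within
$U=\{u\in D\mid q\to u\text{ for all }q\in Q\}$ such that the sets
\[
U_0=\{u\in U\mid u\to b\}\quad\text{and}\quad U_1=\{u\in U\mid a\to u\}
\]
are disjoint and independent, and $\mu(u,v)\le\mu(a,b)$ for all $u,v\in U$.
\end{lemma}

\begin{proof}
Choose $Q$ maximal such that $U$ spans an arc; the empty set is a candidate. As there are no loops, $U$ is disjoint from $Q$. So $U$ contains no \emph{transitive triple} $(u,v,v')$, meaning $u\to v$, $u\to v'$ and $v\to v'$, for otherwise we could add $u$ to $Q$. Choose an arc $a\to b$ in $U$ with $\mu(a,b)$ as large as possible. An arc $u\to v$ in $U_0$ would give the transitive triple $(u,v,b)$, and one in $U_1$ would give $(a,u,v)$. An element $u$ of $U_0\cap U_1$ would give $(a,u,b)$.
\end{proof}

\begin{lemma}\label{lem:digraph}
If $\{H\}$ is a core, then \MCSP{\{H\}}-$B$ has a hard gap at some location.
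\end{lemma}

\begin{proof}
We keep the notation of Lemma~\ref{lem:bip} and put $\lambda=\mu(a,b)\ge1$. Let $G=(W,E)$ be as in Theorem~\ref{th:cut}. The instance $\I$ has one block for each edge $X=\{x,y\}$, consisting of:
\begin{enumerate}
\item[(i)] six copies of $H(\fr{w(d)}{d},\fr{w(e)}{e})$, for each $w:D\to X$ and each arc $d\to e$;
\item[(ii)] for each $z\in X$, four copies of $H(\fr{z}{q},z)$ for each $q\in Q$, two copies of $H(\fr{z}{a},z)$, and two copies of $H(z,\fr{z}{b})$;
\item[(iii)] the constraints $H(x,y)$ and $H(y,x)$.
\end{enumerate}
All blocks have the same size $M$, depending only on $H$, and each variable occurs at most $6M$ times. The \emph{cost} of a set of constraints is the number of them that are violated.

Given a cut $s:W\to\{0,1\}$, put $h(\fr{z}{d})=d$, and put $h(z)=a$ if $s(z)=0$ and $h(z)=b$ if $s(z)=1$. Part (i) costs nothing. Part (ii) costs $2$ for each endpoint, since it asks for exactly one loop. Part (iii) costs $2-\lambda$ if the edge is cut and $2$ otherwise. So the block costs $6-\lambda$ if its edge is cut, and $6$ otherwise.

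Conversely, given any $h$, define a cut by letting $s(z)=1$ if and only if $h(z)\in\sigma_z(U_1)$. We claim that a block costs at least $6-\lambda$ if its edge is cut, and at least $6$ otherwise. This is clear if a constraint in (i) is violated. If none is, Lemma~\ref{lem:mix} shows that $\sigma_x$ and $\sigma_y$ are the same automorphism $\sigma$. Put $u_z=\sigma^{-1}(h(z))$ for $z\in X$. The constraints on $z$ in (ii) then read
\[
q\to u_z\ \ (q\in Q),\qquad a\to u_z,\qquad u_z\to b.
\]
They cost exactly $2$ if $u_z\in U_0\cup U_1$, since $U_0$ and $U_1$ are disjoint, and at least $4$ otherwise. The block therefore costs at least $6$ unless $u_x,u_y\in U_0\cup U_1$, in which case it costs $6-\mu(u_x,u_y)\ge6-\lambda$. If moreover the edge is not cut, then $u_x$ and $u_y$ lie in the same independent set, and the cost is $6$. This proves the claim.

Summing over the edges gives $\opt(\I)=(M-6)|E|+\lambda\mc(G)$. Since $\I$ has $M|E|$ constraints, Theorem~\ref{th:cut} gives a hard gap at location $(M-6+\lambda\alpha)/M$.
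\end{proof}

\subsection{The General Case}\label{sec:main}

The arity reduction below is a one-step form of an argument of Jonsson, Klasson and Krokhin~\cite{jkk3}.

\begin{proof}[Proof of Theorem~\ref{th:B}]
If $R$ is valid, a constant assignment satisfies everything. Otherwise, choose a tuple of $R$ with the fewest distinct entries. Write it as $(e_{j_1},\dots,e_{j_n})$, where $e_1,\dots,e_k$ are its distinct entries and $k\ge2$. Let
\[
H=\{(u_1,u_2)\mid (u_{j_1},\dots,u_{j_n})\in R\text{ for some }u_3,\dots,u_k\in D\}.
\]
Then $(e_1,e_2)\in H$, and $H$ has no loop by the minimality of $k$. In any instance over $H$, replace each constraint by the $R$-constraint defining it, with fresh variables for $u_3,\dots,u_k$. This preserves the optimum and the number of constraints, and multiplies the occurrence bound by at most $n$.

Next, take a retraction $\pi$ of $\{H\}$ whose image $D'$ is as small as possible, and let $H'$ be the restriction of $H$ to $D'$. It is non-empty and loopless. It is also a core, because a retraction $\rho$ of $\{H'\}$ other than the identity would give a retraction $\rho\circ\pi$ with a smaller image. Composing an assignment with $\pi$ keeps satisfied constraints satisfied, so each instance has the same optimum over $H$ as over $H'$. The gap that Lemma~\ref{lem:digraph} provides for $H'$ thus passes to $H$, and then to $R$.
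\end{proof}

\section{Conclusions and Future Work}\label{sec:concl}

Both results of~\cite{jkk} follow from local replacements. No global agreement among the copies of $D$ is needed, because each variable is decoded through its own copy and each block compares the copies that it touches. Expanders are therefore confined to the proofs of Theorems~\ref{th:pcp} and~\ref{th:cut}, which we have not simplified.

The reduction for Result~A is explicit and has linear size. It gives the gap $\delta/M$ and the occurrence bound $5rM$, where $M=3^{|D|}\sum_{R\in\Gamma}|R|^7$. We have not tried to optimise these constants, and our argument does not determine the best gap or the least occurrence bound for a given language.

\begin{thebibliography}{99}

\bibitem{almss} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy, \emph{Proof verification and the hardness of approximation problems}, J. ACM, 45 (1998), pp.~501--555.

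\bibitem{as} S.~Arora and S.~Safra, \emph{Probabilistic checking of proofs: a new characterization of NP}, J. ACM, 45 (1998), pp.~70--122.

\bibitem{bbko} L.~Barto, J.~Bul\'{\i}n, A.~Krokhin, and J.~Opr\v{s}al, \emph{Algebraic approach to promise constraint satisfaction}, J. ACM, 68(4) (2021).

\bibitem{bop} L.~Barto, J.~Opr\v{s}al, and M.~Pinsker, \emph{The wonderland of reflections}, Israel J. Math., 223 (2018), pp.~363--398.

\bibitem{bk} P.~Berman and M.~Karpinski, \emph{On some tighter inapproximability results}, in Proc. ICALP 1999, LNCS 1644, pp.~200--209.

\bibitem{hcol} A.~Bulatov, \emph{$H$-coloring dichotomy revisited}, Theoret. Comput. Sci., 349 (2005), pp.~31--39.

\bibitem{bulatov} A.~Bulatov, \emph{A dichotomy theorem for nonuniform CSPs}, in Proc. FOCS 2017, pp.~319--330.

\bibitem{bjk} A.~Bulatov, P.~Jeavons, and A.~Krokhin, \emph{Classifying the complexity of constraints using finite algebras}, SIAM J. Comput., 34 (2005), pp.~720--742.

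\bibitem{dk} V.~Dalmau and A.~Krokhin, \emph{Robust satisfiability for CSPs: hardness and algorithmic results}, ACM Trans. Comput. Theory, 5(4) (2013).

\bibitem{fei} Y.~Fei, \emph{Unbounded-width CSPs are untestable in a sublinear number of queries}, arXiv:2510.27012, 2025.

\bibitem{feige} U.~Feige, \emph{A threshold of $\ln n$ for approximating set cover}, J. ACM, 45 (1998), pp.~634--652.

\bibitem{hn} P.~Hell and J.~Ne\v{s}et\v{r}il, \emph{On the complexity of $H$-coloring}, J. Combin. Theory Ser. B, 48 (1990), pp.~92--110.

\bibitem{jcg} P.~Jeavons, D.~Cohen, and M.~Gyssens, \emph{How to determine the expressive power of constraints}, Constraints, 4 (1999), pp.~113--131.

\bibitem{jkk3} P.~Jonsson, M.~Klasson, and A.~Krokhin, \emph{The approximability of three-valued Max CSP}, SIAM J. Comput., 35 (2006), pp.~1329--1349.

\bibitem{jk} P.~Jonsson and A.~Krokhin, \emph{Maximum $H$-colourable subdigraphs and constraint optimization with arbitrary weights}, J. Comput. System Sci., 73 (2007), pp.~691--702.

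\bibitem{jkk} P.~Jonsson, A.~Krokhin, and F.~Kuivinen, \emph{Hard constraint satisfaction problems have hard gaps at location 1}, arXiv:0712.1532, 2007; Theoret. Comput. Sci., 410 (2009), pp.~3856--3874.

\bibitem{macg} G.~MacGillivray, \emph{On the complexity of colouring by vertex-transitive and arc-transitive digraphs}, SIAM J. Discrete Math., 4 (1991), pp.~397--408.

\bibitem{mm} M.~Mar\'oti and R.~McKenzie, \emph{Existence theorems for weakly symmetric operations}, Algebra Universalis, 59 (2008), pp.~463--489.

\bibitem{petrank} E.~Petrank, \emph{The hardness of approximation: gap location}, Comput. Complexity, 4 (1994), pp.~133--157.

\bibitem{tz} J.~Thapper and S.~\v{Z}ivn\'y, \emph{The complexity of finite-valued CSPs}, J. ACM, 63(4) (2016).

\bibitem{thornton} R.~Thornton, \emph{An algebraic approach to Borel CSPs}, arXiv:2203.16712, 2022.

\bibitem{zhuk} D.~Zhuk, \emph{A proof of the CSP dichotomy conjecture}, J. ACM, 67(5) (2020).

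\end{thebibliography}

\end{document}
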